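\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}

\renewcommand{\P}{\mathsf{P}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}

\title{Two instruments identify natural direct and indirect effects under shared unmeasured confounding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An instrument for the exposure and another for the mediator should protect a mediation analysis against unmeasured confounding. Existing methods achieve this only for compliers, or by restricting the form of the structural equations. We show that two possibly related instruments can identify the natural direct and indirect effects in the whole population, without monotonicity, rank invariance, homogeneous effects or measured proxies. Given the exposure and the mediator, each instrument becomes a measurement of the confounder. Under completeness and bridge conditions this yields nonparametric identification, and under related conditions one instrument may be binary. For instruments with $I$ and $J$ levels, and a mediator and outcome with enough levels, we determine to within one the number of confounder classes that can be tolerated. The effects are generically identified with at most $(I-1)J$ classes and generically unidentified with $(I-1)J+2$ or more. Both instruments are needed, and so is noncompliance: identification fails in a trial with perfect adherence. We also give a triply robust estimator.
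\end{abstract}

\section{Introduction}

Once a trial has shown that an intervention matters, investigators usually ask how it works. Randomization does not settle that question. Take the Moving to Opportunity study \citep{kling2007experimental}, in which housing vouchers were offered by lottery. One would like to know how much of the effect of moving on adolescent mental health passes through neighborhood poverty. Families chose whether to move and where to live, and unrecorded family circumstances plausibly influenced both choices as well as the outcome.

An obvious remedy is to find an instrument $A$ for the exposure $Z$ and an instrument $L$ for the mediator $M$. With covariates $W$ and outcome $Y$, the data are then $O=(W,A,Z,L,M,Y)$. The question is whether these data can recover what one would compute if the confounder were recorded, namely the natural direct and indirect effects \citep{robins1992,pearl2001}.

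Earlier answers are partial. \citet{imai2013} obtained bounds for designs that encourage the mediator. \citet{frolich2017} identified natural effects among compliers under monotonicity restrictions, chiefly that one scalar error drives the mediator. \citet{rudolph2021}, whose model we start from, allowed the two instruments to be related. They studied interventional effects among those who comply with both, for a binary mediator, assuming that compliance with the two instruments is monotone and coincides. An interventional indirect effect can, however, be nonzero when no individual has an indirect effect \citep{miles2023}. Other approaches use linear models \citep{dippel2020}, or exclude interaction between the mediator and the confounder \citep{liu2026}.

Proximal methods \citep{miao2018,cui2024} leave the structural equations free and instead require the observed variables to be rich relative to the confounder. \citet{dukes2023} identified natural effects this way from two measured proxies. An instrument can stand in for one proxy \citep{miao2024}, and \citet{yao2026} combined instrumental and proximal ideas to reach a population total effect. These methods still need a measured variable that is associated with the confounder and unaffected by the exposure. The two-instrument model has no such variable, because its instruments are by definition not influenced by the confounder.

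We show that none is needed. The exposure is a common effect of $A$ and the confounder, and the mediator is a common effect of $L$ and the confounder. Conditioning on both makes each instrument informative about the confounder. This leads to four results.
\begin{enumerate}
\item Two sufficiently rich instruments identify the population natural effects through linear moment equations, for any type of mediator and outcome (Theorem~\ref{th:bridge}).
\item If the outcome is also informative, one instrument may be binary even when the confounder is continuous. The joint law of the confounder and the data is then identified up to relabeling (Theorem~\ref{th:binary}).
\item Instruments with $I$ and $J$ levels can handle $(I-1)J$ confounder classes and cannot handle $(I-1)J+2$ (Theorem~\ref{th:finite}). Entirely binary data suffice for two classes.
\item Identification generically fails if either instrument is removed, and also if compliance is perfect (Theorem~\ref{th:need}).
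\end{enumerate}
To our knowledge, these are the first results that identify population natural effects from instruments alone without restricting the form of the mediator or outcome equation.

Several of our tools are borrowed. Bridge functions and completeness come from the proximal literature. Recovering a latent variable from three measurements goes back to \citet{kruskal1977}, \citet{hu2008} and \citet{allman2009}, and \citet{deaner2022} used the outcome as one of the three. \citet{kasahara2009} and \citet{hu2012} obtained such a structure in panel data by conditioning on intermediate states. \citet{miao2023} used an instrument together with a factor model for several treatments, where the factor model is assumed to be identified. Tensor decompositions with a common factor were studied by \citet{sorensen2015}.

Section~\ref{sec:model} sets out the model and Section~\ref{sec:id} states the identification results. Section~\ref{sec:est} treats estimation, Section~\ref{sec:ex} gives worked examples, and Section~\ref{sec:con} concludes. Proofs are in the Supplementary Materials.

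\section{Notation and structural causal model}\label{sec:model}

\subsection{Related instruments and a shared confounder}

The exposure $Z$ is binary and $Y$ is real. The other variables, including the unmeasured confounder $U$, take values in standard Borel spaces. In particular, $M$ may be a vector. We use the following structural causal model (SCM) throughout.

\begin{assumption}[Exclusion and exchangeability of the instruments]\label{as:scm}
\begin{gather*}
A=f_A(W,\varepsilon_A),\qquad Z=f_Z(W,A,U,\varepsilon_Z),\qquad L=f_L(W,A,Z,\varepsilon_L),\\
M=f_M(W,Z,L,U,\varepsilon_M),\qquad Y=f_Y(W,Z,M,U,\varepsilon_Y),
\end{gather*}
where the five errors are independent of one another and of $(W,U)$.
\end{assumption}

This is the two-instrument SCM of \citet{rudolph2021} with the common causes of $Z$, $M$ and $Y$ collected in $U$. While $U$ is unrestricted, it permits any confounding of these three variables. The conditions in Section~\ref{sec:id} limit the complexity of $U$.

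\subsection{General notation}

Except in Section~\ref{sec:est}, we fix a value of $W$ and omit it. Assumptions are imposed at almost every value, and marginal effects follow by averaging.

Let $g$ be the law of $A$. Put $q(z\mid a,u)=\P(Z=z\mid A=a,U=u)$ and $\bar q(z\mid u)=\P(Z=z\mid U=u)$. Let $p(l\mid z,a)$ and $c(m\mid z,l,u)$ be the conditional densities of $L$ and $M$ with respect to fixed $\sigma$-finite measures, written $\mathrm{d}l$ and $\mathrm{d}m$. Let $F(\cdot\mid z,m,u)$ be the conditional law of $Y$, with mean $\mu(z,m,u)$. We abbreviate $p(L\mid Z,A)$ to $p$. The next assumption is also maintained throughout.

\begin{assumption}[Positivity]\label{as:pos}
The density $p(l\mid z,a)$ is positive, and $\bar q(1\mid u)$ is bounded away from $0$ and $1$.
\end{assumption}

The counterfactuals are $Z_a=f_Z(a,U,\varepsilon_Z)$, $L_z=f_L(A,z,\varepsilon_L)$, $M_z=f_M(z,L_z,U,\varepsilon_M)$ and $Y_{z,m}=f_Y(z,m,U,\varepsilon_Y)$. The density of $L_z$ and the density of $M_z$ given $U=u$ are
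\[
\pi_z(l)=\int p(l\mid z,a)\,g(\mathrm{d}a),\qquad \bar c(m\mid z,u)=\int c(m\mid z,l,u)\,\pi_z(l)\dd l .
\]
The law of $O$ determines $g$, $p$ and $\pi_z$.

\section{Definition and identification of natural (in)direct effects}\label{sec:id}

Assume that each $Y_{z,M_{z^\star}}$ is integrable, and let $\theta(z,z^\star)=\E(Y_{z,M_{z^\star}})$. The natural direct and indirect effects are
\[
\psi_{NDE}=\theta(1,0)-\theta(0,0),\qquad \psi_{NIE}=\theta(1,1)-\theta(1,0).
\]
They add up to the average effect of $Z$ on $Y$. Independence of the errors gives the mediation formula
\begin{equation}\label{eq:med}
\theta(z,z^\star)=\E\{t_{zz^\star}(U)\},\qquad t_{zz^\star}(u)=\int\mu(z,m,u)\,\bar c(m\mid z^\star,u)\dd m .
\end{equation}
A quantity is \emph{identified} under a set of assumptions if it has the same value in any two SCMs that satisfy them and give the same law of $O$.

The following observation explains why \eqref{eq:med} is within reach. Fix a positive probability density $r(l)$ and define $\P^*$ by $\mathrm{d}\P^*/\mathrm{d}\P=r(L)/p$. This reweighting removes the dependence between the instruments and uses only observed quantities.

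\begin{lemma}[Instruments as measurements]\label{le:three}
Under $\P^*$, the variables $A$, $L$ and $Y$ are mutually independent given $(Z,M,U)=(z,m,u)$. The conditional law of $A$ has density $\xi_z(a,u)=q(z\mid a,u)/\bar q(z\mid u)$ with respect to $g$, and so does not depend on $m$.
\end{lemma}

Indeed, the joint law under $\P^*$ is
\[
\P(\mathrm{d}u)\ \{q(z\mid a,u)\,g(\mathrm{d}a)\}\ \{r(l)\,c(m\mid z,l,u)\dd l\}\ F(\mathrm{d}y\mid z,m,u)\dd m .
\]

Lemma~\ref{le:three} describes one stratum of $(Z,M)$ at a time. Formula \eqref{eq:med} asks for more, since it pairs the outcome of an exposed person with the mediator of an unexposed person who has the same $U$. The link between the two groups comes from the independence of $A$ and $U$: whatever distribution of $U$ a change in $A$ adds to the exposed group, it removes from the unexposed group.

\subsection{Two rich instruments}\label{sec:rich}

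We look for weights under which the exposed have the mediator distribution that they would have had without exposure. With the right weights, moving people into exposure leaves the mediator unchanged, so $A$ has no effect on $M$. That property can be checked in the data.

For functions $\omega(l,m)$ and $b(z,l,m)$, which may take negative values, define
\[
H_\omega=\frac{Z\,\omega(L,M)+(1-Z)\,\pi_0(L)}{p},\qquad B_b=\frac{b(Z,L,M)}{p}.
\]
We consider only functions with $\E\{|H_\omega|(1+|Y|)\}<\infty$ and $\E|B_b|<\infty$. Define the weighted outcomes
\[
\tilde Y_{11}=\frac{Z\pi_1(L)Y}{p},\qquad \tilde Y_{10}=\frac{Z\omega(L,M)Y}{p},\qquad \tilde Y_{00}=\frac{(1-Z)\pi_0(L)Y}{p}.
\]
Below, $(z,z^\star)$ ranges over these three pairs.

\begin{theorem}\label{th:bridge}
Consider the following conditions.

\begin{assumption}[Completeness of uptake]\label{as:comp}
If $e(U)$ is integrable and $\E\{e(U)q(1\mid a,U)\}$ has the same value for $g$-almost every $a$, then $e(U)=0$ almost surely.
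\end{assumption}

\begin{assumption}[Mediator bridge]\label{as:mb}
Some $\omega$ satisfies $\int\omega(l,m)\,c(m\mid1,l,u)\dd l=\bar c(m\mid0,u)$ for almost every $(m,u)$.
\end{assumption}

\begin{assumption}[Outcome bridge]\label{as:ob}
For each $(z,z^\star)$, some $b$ satisfies
\[
\iint b(z',l,m)\,c(m\mid z',l,U)\dd l\dd m=t_{zz^\star}(U)\quad\text{almost surely, for } z'=0,1 .
\]
\end{assumption}

\begin{enumerate}[(a)]
\item Under Assumptions~\ref{as:comp} and~\ref{as:mb}, the observed-data equation
\begin{equation}\label{eq:omega}
\E\{H_\omega\varphi(M)\mid A\}=\E\{H_\omega\varphi(M)\}\quad\text{for all bounded }\varphi
\end{equation}
has a solution $\omega$. For every solution and almost every $a$,
\begin{equation}\label{eq:local}
\E(\tilde Y_{zz^\star}\mid A=a)=\E\{\one(Z_a=z)\,Y_{z,M_{z^\star}}\}.
\end{equation}
\item Suppose that Assumption~\ref{as:ob} also holds and that $\omega$ solves \eqref{eq:omega}. Then the observed-data equations
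\begin{equation}\label{eq:b}
\E(B_b\mid A)=\E(B_b),\qquad \E\{\tilde Y_{zz^\star}-\one(Z=z)B_b\mid A\}=0
\end{equation}
have a solution $b$, and every solution satisfies $\theta(z,z^\star)=\E(B_b)$. Hence $\psi_{NDE}$ and $\psi_{NIE}$ are identified.
\end{enumerate}
\end{theorem}

When $U$ has $k$ classes and the instruments and mediator are discrete, rank conditions suffice. Assumption~\ref{as:comp} says that the differences $q(1\mid a,\cdot)-q(1\mid a',\cdot)$ span $\R^k$. Assumptions~\ref{as:mb} and~\ref{as:ob} hold if the vectors $c(m\mid z,l,\cdot)$, indexed by $l$, span $\R^k$ for each $(z,m)$. Nothing is then required of the outcome mechanism.

Part (a) also gives complier effects. Suppose that \eqref{eq:local} holds at $a$ and $a'$, that $Z_a\ge Z_{a'}$, and that $\P(Z_a>Z_{a'})>0$. The Wald ratio comparing $a$ with $a'$, with outcome $\tilde Y_{10}+\tilde Y_{00}$, is the natural direct effect among compliers. With outcome $\tilde Y_{11}-\tilde Y_{10}$ it is their natural indirect effect. Compliance with $L$ plays no role.

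\subsection{One binary instrument}

Assumption~\ref{as:comp} requires more levels of $A$ than of $U$, whereas many trials have two arms. Lemma~\ref{le:three} lets the outcome take over part of the work.

\begin{theorem}\label{th:binary}
Let $c>0$, and fix an ordering $(X_1,X_2,X_3)$ of $(A,L,Y)$. Suppose that Assumption~\ref{as:views} and a specified one of the alternatives in Assumption~\ref{as:link} hold.

\begin{assumption}[Informative measurements]\label{as:views}
For each $z$ and almost every $m$, the following hold under $\P^*(\cdot\mid Z=z,M=m)$.
\begin{enumerate}[(i)]
\item Different values of $U$ give different conditional laws of $X_1$.
\item There is a set $\Omega$, dense among the integrable functions of $X_2$, with this property: for each $v\in\Omega$ and each measurable set $S$, some $v'\in\Omega$ satisfies
\[
\E\{v'(X_2)\mid U\}=\P(X_1\in S\mid U)\,\E\{v(X_2)\mid U\}.
\]
\item If $e(U)$ is integrable and $\E\{e(U)\mid X_3\}=0$, then $e(U)=0$.
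\end{enumerate}
\end{assumption}

\begin{assumption}[Uptake distinguishes confounder values]\label{as:link}
Either
\begin{enumerate}[(i)]
\item the functions $a\mapsto q(1\mid a,u)-\bar q(1\mid u)$ are nonzero in $L^1(g)$, and no two values of $u$ give positive multiples of the same function; or
\item $A$ is binary, $U$ is real, $q(1\mid1,u)>q(1\mid0,u)$ for all $u$, and $\P(A=1\mid Z=z,U=u)$ is strictly decreasing in $u$ for $z=0,1$.
\end{enumerate}
\end{assumption}

Then there is an almost surely one-to-one function $V$ of $U$ such that the joint law of $(V,O)$ is identified. In particular, $\psi_{NDE}$ and $\psi_{NIE}$ are identified.
\end{theorem}

The variable $X_1$ need only distinguish values of $U$, so it can be binary while $U$ is continuous. Section~\ref{sec:ex} verifies the conditions with $A$ binary and with $L$ binary. Assumption~\ref{as:link}(i) is intended for trials with three or more arms. With two arms we use the ordering in (ii), under which people more inclined to take the exposure are less likely to have needed the encouragement. It holds for a logistic uptake model that is additive in $A$ and $U$.

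\subsection{Two discrete instruments}

Now let $A$, $L$, $M$ and $U$ take $I$, $J$, $d$ and $k$ values, each at least two, and let $Y$ take finitely many values, also at least two. Fix any positive instrument mechanisms $g$ and $p$. The parameter consists of the law of $U$ and the arrays $q$, $c$ and $F$. It ranges over a product of simplices, and ``almost every'' refers to Lebesgue measure on that product. A quantity is \emph{identified at} a parameter if it has the same value in every SCM with at most $k$ classes and the same law of $O$. No rank or ordering condition is imposed on the competing SCM.

\begin{theorem}\label{th:finite}
\leavevmode
\begin{enumerate}[(a)]
\item Let $k\le(I-1)J$, let $Y$ take at least $k$ values, and suppose that $d>I$ or $k\le J$. At almost every parameter, the whole parameter is identified up to a permutation of the classes. In particular, $\psi_{NDE}$ and $\psi_{NIE}$ are identified.
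\item Let $k\ge(I-1)J+2$ and $d>J$. At almost every parameter, neither $\psi_{NDE}$ nor $\psi_{NIE}$ is identified, however many values $Y$ takes.
\end{enumerate}
\end{theorem}

The two instruments therefore combine multiplicatively. Two instruments with five levels can handle twenty classes, whereas the completeness conditions of proximal mediation analysis would call for a proxy with twenty levels. Known results for a single three-way array give generic uniqueness up to $(I-1)(J-1)$ classes \citep[see][]{domanov2015}. Part (a) gains $I-1$ more by pooling over the mediator. Part (b) shows that at most one further class could be gained, even if only one effect is wanted.

When $k\le J$, the proof shows that three explicit conditions suffice for the conclusion of part (a), provided that every class has positive probability:
\begin{enumerate}[label=(E\arabic*)]
\item for each $z$, no two of the vectors $q(z\mid\cdot,u)$ are proportional;
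\item for each $(z,m)$, the matrices $\{c(m\mid z,l,u)\}_{l,u}$ and $\{F(y\mid z,m,u)\}_{y,u}$ have rank $k$;
\item no two of the vectors $\P(U=u)\,q(1\mid\cdot,u)$ differ by a constant vector.
\end{enumerate}
This covers two classes with $A$, $Z$, $L$, $M$ and $Y$ all binary, the data structure in the two-instrument application of \citet{rudolph2021}. Apart from $g$ and $p$, that model has 21 parameters and 26 free observed probabilities, so it can be tested.

\subsection{Both instruments and noncompliance are needed}

Let $G_z$ be an independent draw from the law of $M_z$, so that $\E(Y_{1,G_0})$ is the interventional counterpart of $\theta(1,0)$.

\begin{theorem}\label{th:need}
Consider the discrete model with any numbers of levels, at a parameter where the law of $U$, $c$ and $F$ are positive.
\begin{enumerate}[(a)]
\item Suppose that $A$ and $U$ are independent given $Z=0$. This holds if $A$ has no effect on $Z$, and it holds if $Z=A$. Then $\psi_{NIE}$ is not identified unless
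\[
\Gamma=\sum_m\E\Big[\mu(1,m,U)\Big(\bar c(m\mid0,U)-\E\{\bar c(m\mid0,U)\mid Z=0\}\Big)\Big]
\]
is zero. If $Z=A$, then $\Gamma=\theta(1,0)-\E(Y_{1,G_0})$.
\item Suppose that $c(m\mid z,l,u)$ does not depend on $l$ and that $q$ is positive. Then neither natural effect is identified unless
\[
\theta(1,0)=\sum_m\E(Y_{1,M_1}\mid M_1=m)\,\P(M_0=m).
\]
\end{enumerate}
\end{theorem}

Each exception is one linear equation in $\mu(1,\cdot,\cdot)$ whose coefficients are generically nonzero. Thus, in a trial with perfect adherence, an instrument for the mediator cannot identify $\theta(1,0)$ unless it equals its interventional counterpart. Noncompliance that depends on $U$ supplies the missing information, because it shows which latent classes among the exposed correspond to which classes among the unexposed.

\section{Estimation}\label{sec:est}

\subsection{Two rich instruments}

We restore $W$, so every function may depend on it and \eqref{eq:omega} and \eqref{eq:b} hold conditionally on it. Assume the conditions of Theorem~\ref{th:bridge}, let $Y$ be bounded, and suppose that $g$ and $p$ are known, as in a sequentially randomized design. If $L$ does not depend on $A$ given $(Z,W)$, then $p$ can be absorbed into $\omega$ and $b$ and need not be known.

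We describe estimation of $\theta=\theta(1,0)$. Fix solutions $\omega$ and $b$, and suppose that $H=H_\omega$ and $B=B_b$ are square integrable. Call a pair of bounded functions $\rho(a,w)$ and $h(a,m,w)$ \emph{normalized} if $\E\{\rho(A,W)\mid W\}=1$ and $\E\{h(A,m,W)\mid W\}=0$ for all $m$. We assume that some normalized pair satisfies
\begin{equation}\label{eq:dual}
\E\Big[\rho(A,W)\,\frac{(1-Z)v}{p}\Big]=0,\qquad
\E\Big[\{\rho(A,W)Y-h(A,M,W)\}\,\frac{Zv}{p}\Big]=0,
\end{equation}
each for all $v=v(L,M,W)$ that make the displayed fraction square integrable. These equations hold if $\E\{\rho(A,W)Z\mid U,W\}=1$ and $\E\{h(A,m,W)Z\mid U,W\}=\mu(1,m,U,W)$. Such a pair exists under Assumption~\ref{as:comp} when all variables take finitely many values.

For $\eta=(\omega,b,\rho,h)$, define
\[
D(O;\eta)=\rho(A,W)\{ZHY+(1-Z)B\}-H\,h(A,M,W).
\]
We use cross-fitting \citep{chernozhukov2018} with a fixed number of folds of comparable size.
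\begin{enumerate}
\item Outside each fold, estimate $\omega$ from \eqref{eq:omega}, $b$ from \eqref{eq:b}, and $(\rho,h)$ from \eqref{eq:dual}. All are linear moment problems. Recenter $\hat\rho$ and $\hat h$, using $g$, so that they are normalized.
\item Evaluate $D(O_i;\hat\eta)$ for each observation $i$ in the fold.
\item Let $\hat\theta$ be the average of these $n$ values.
\end{enumerate}

\begin{lemma}[Triple robustness]\label{le:robust}
Let $\hat\eta$ be fixed, with $\hat H$ and $\hat B$ square integrable and $(\hat\rho,\hat h)$ normalized. Then
\[
\E D(O;\hat\eta)-\theta=\E\big[(\hat\rho-\rho)\{(\hat H-H)Y+(1-Z)(\hat B-B)\}\big]-\E\{(\hat H-H)(\hat h-h)\}.
\]
The bias is therefore zero if any one of the pairs $(\omega,b)$, $(\omega,\rho)$ or $(\rho,h)$ is correct.
\end{lemma}

This parallels the robustness of the estimator of \citet{dukes2023}. Write $\|\cdot\|$ for the $L^2(\P)$ norm.

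\begin{theorem}\label{th:clt}
Suppose that $\hat\rho$ and $\hat h$ are uniformly bounded, that $\hat H$, $\hat B$, $\hat\rho$ and $\hat h$ are consistent in $\|\cdot\|$, and that
\[
\|\hat\rho-\rho\|\big(\|\hat H-H\|+\|\hat B-B\|\big)+\|\hat H-H\|\,\|\hat h-h\|=o_{\P}(n^{-1/2}).
\]
Then $\hat\theta=n^{-1}\sum_iD(O_i;\eta)+o_{\P}(n^{-1/2})$, and $\sqrt n(\hat\theta-\theta)$ is asymptotically normal with mean zero and variance $\mathrm{Var}\{D(O;\eta)\}$.
\end{theorem}

For $\theta(z,z)$ there is no $\omega$ to estimate. The same argument applies to $\rho\{\tilde Y_{zz}+\one(Z\ne z)B\}$, with $1-Z$ replaced by $\one(Z\ne z)$ in the first equation of \eqref{eq:dual}.

\subsection{Two discrete instruments}

In the setting of Theorem~\ref{th:finite}(a), the cell probabilities are polynomials in the parameter. Their Jacobian has full column rank almost everywhere. Otherwise the constant rank theorem would give an open set of unidentified parameters. The parameter space is compact, so standard multinomial theory \citep{birch1964} shows that the maximum likelihood estimators of both effects are asymptotically normal and efficient at almost every parameter.

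\section{Illustrations}\label{sec:ex}

The functional forms below serve only to verify the assumptions. The analyst is not assumed to know them.

\subsection{Binary data}

Let $A$ and $L$ be independent fair coins, and let $U$ have two equally likely classes.
\begin{center}
\begin{tabular}{c|ccc}
 & $\P(Z=1\mid a,u)$ & $\P(M=1\mid z,l,u)$ & $\P(Y=1\mid z,m,u)$\\ \hline
$u=1$ & $0.2+0.6a$ & $0.2+0.3l+0.4z$ & $0.4+0.1z-0.1m$\\
$u=2$ & $0.4+0.2a$ & $0.3+0.3l$ & $0.2+0.1z+0.5m$
\end{tabular}
\end{center}
Conditions (E1)--(E3) hold. Among two-class models, the data therefore determine $\psi_{NDE}=0.1$ and $\psi_{NIE}=\frac12(0.4)(-0.1)=-0.02$. By comparison, the interventional indirect effect $\E(Y_{1,G_1}-Y_{1,G_0})$ is $(0.2)(0.2)=0.04$. The product of the Wald ratios for $Z\to M$ and $M\to Y$ is $(0.3)(0.2)=0.06$. Both have the opposite sign, because the exposure changes the mediator only in the class where the mediator lowers the outcome.

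\subsection{A continuous confounder and two continuous instruments}

Let $U$ have any law on a compact interval, let $A$ have a positive density on an interval, and let $L\sim N(0,\tau^2)$ independently, with $\tau>0$. With standard normal errors, $s\ge1$, and $\mu$ polynomial in $(m,u)$, put
\[
Z=\one(A+U+\varepsilon_Z>0),\qquad M=\alpha Z+L+s^ZU+\varepsilon_M,\qquad Y=\mu(Z,M,U)+\varepsilon_Y .
\]
Here $U$ can modify both the effect of $Z$ on $M$ and the effect of $M$ on $Y$.

The function $a\mapsto\E\{e(U)\Phi(a+U)\}$ is analytic. If it is constant on an interval, its derivative is a Gaussian convolution that vanishes everywhere, so $e(U)=0$. This is Assumption~\ref{as:comp}. Write $N_v$ for the centered normal density with variance $v$. Assumption~\ref{as:mb} holds with
\[
\omega(l,m)=s\,N_v(l-m+\alpha+sm),\qquad v=s^2(1+\tau^2)-1,
\]
because $\int\omega(l,m)N_1(m-\alpha-l-su)\dd l=sN_{1+v}\{s(m-u)\}=N_{1+\tau^2}(m-u)$. Finally, each $t_{zz^\star}$ is a polynomial, and Gaussian convolution maps the polynomials onto themselves. So Assumption~\ref{as:ob} holds with $b(z',l,m)$ equal to $N_{\tau^2}(l)$ times a polynomial in $m$.

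\subsection{A continuous confounder and one binary instrument}

Keep $U$ as above. Let $A$ be binary, let $L$ have a positive density on $\R$, and put
\[
q(1\mid a,u)=\mathrm{expit}(\alpha a+u),\qquad M=L+\kappa(Z,U)+\varepsilon_M,\qquad Y=\mu(Z,M,U)+\varepsilon_Y .
\]
Take $\alpha>0$, $\varepsilon_M$ standard Laplace and $\varepsilon_Y$ normal. Let $\kappa(z,\cdot)$ be smooth with nonvanishing derivative, and let $\mu$ be bounded and one-to-one in $u$. Use the ordering $(A,L,Y)$.

For both values of $z$, the ratio $q(z\mid1,u)/q(z\mid0,u)$ is proportional to $(1+e^u)/(1+e^{\alpha+u})$, which is strictly decreasing. This gives Assumptions~\ref{as:views}(i) and~\ref{as:link}(ii). Injectivity of Gaussian convolution gives Assumption~\ref{as:views}(iii). For Assumption~\ref{as:views}(ii), take $\Omega=\{v:vr\in L^1(\R)\}$. Up to a factor that does not depend on $v$, the conditional mean of $v(L)$ is the convolution of $vr$ with the Laplace density, evaluated at $m-\kappa(z,u)$. This convolution maps $L^1(\R)$ onto the Sobolev space $W^{2,1}(\R)$, with inverse $f\mapsto f-f''$. That space is closed under multiplication by smooth compactly supported functions, as required.

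For a binary $L$, use the ordering $(L,A,Y)$. Let $A$ have a positive density on $\R$, let $Z=\one(A+U+\varepsilon_Z>0)$ with $\varepsilon_Z$ Laplace, and make $\varepsilon_M$ normal. The likelihood ratio $c(m\mid z,1,u)/c(m\mid z,0,u)$ is then smooth and one-to-one in $u$. The preceding argument applies with $W^{3,1}$ on the range of $U$. Assumption~\ref{as:link}(i) holds because distinct translates of the Laplace density are not proportional.

\section{Conclusion}\label{sec:con}

An instrument for the exposure and an instrument for the mediator can together identify the population natural effects, although neither can alone. For design, the results favor encouragements with several levels, since the number of confounder classes that can be handled grows as the product of the numbers of levels.

Our assumptions are not nested with those of \citet{frolich2017} or \citet{rudolph2021}. We replace restrictions on individual responses by the requirement that the confounder is of limited complexity and affects uptake of the exposure. Theorems~\ref{th:finite}(b) and~\ref{th:need} show that neither part of this requirement can simply be dropped. As in proximal mediation analysis, we assume cross-world independence given $U$, and completeness cannot be tested nonparametrically \citep{canay2013}. Estimates will be imprecise when the confounder has little influence on uptake.

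Three questions remain. Theorem~\ref{th:finite} leaves open the value $k=(I-1)J+1$, and the threshold may differ when the mediator or outcome has few levels. Theorem~\ref{th:clt} assumes convergence rates for the bridge estimators and does not derive them. Finally, that estimator does not use all the restrictions implied by Lemma~\ref{le:three}, and we have not determined the semiparametric efficiency bound.

\newpage
\appendix
\noindent{\large\textbf{Supplementary Materials}}
\renewcommand{\thesection}{S\arabic{section}}

\section{Identification proofs}

\subsection{Proof of Theorem~\ref{th:bridge}}

By Assumption~\ref{as:scm}, whenever the variable on the left is integrable,
\begin{equation}\label{eq:basic}
\E\Big\{\frac{\one(Z=z)\,v(L,M,Y)}{p}\,\Big|\,A,U\Big\}
=q(z\mid A,U)\iiint v(l,m,y)\,F(\mathrm{d}y\mid z,m,U)\,c(m\mid z,l,U)\dd m\dd l .
\end{equation}
Apply this to $|v|$ and use the lower bound on $\bar q$. It follows that the triple integral converges absolutely almost surely and is an integrable function of $U$. This justifies the uses of Fubini's theorem and of Assumption~\ref{as:comp} below.

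\emph{Part (a).} For bounded $\varphi$, put
\[
e_\varphi(u)=\int\varphi(m)\Big\{\int\omega(l,m)\,c(m\mid1,l,u)\dd l-\bar c(m\mid0,u)\Big\}\dd m .
\]
Use \eqref{eq:basic}, the identity $q(0\mid a,u)=1-q(1\mid a,u)$, and the independence of $A$ and $U$. They give
\begin{equation}\label{eq:key}
\E\{H_\omega\varphi(M)\mid A=a\}=\E\{\varphi(M_0)\}+\E\{q(1\mid a,U)\,e_\varphi(U)\}.
\end{equation}
The function in Assumption~\ref{as:mb} has $e_\varphi=0$, so it solves \eqref{eq:omega}.

Conversely, let $\omega$ solve \eqref{eq:omega}. The last term of \eqref{eq:key} is then constant in $a$, so $e_\varphi(U)=0$ by Assumption~\ref{as:comp}. Letting $\varphi$ run over the indicators of a countable generating algebra shows that $\omega$ satisfies the equation in Assumption~\ref{as:mb}. Now \eqref{eq:basic} gives
\begin{equation}\label{eq:ytilde}
\E(\tilde Y_{zz^\star}\mid A,U)=q(z\mid A,U)\,t_{zz^\star}(U)
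\end{equation}
for $(z,z^\star)=(1,0)$. For the other two pairs, \eqref{eq:ytilde} follows from \eqref{eq:basic} and the definition of $\bar c$.

Given $U$, the variable $Z_a$ is a function of $\varepsilon_Z$, and $Y_{z,M_{z^\star}}$ is a function of the other four errors. So both sides of \eqref{eq:local} equal $\E\{q(z\mid a,U)\,t_{zz^\star}(U)\}$.

\emph{Part (b).} Put $\beta_{z'}(u)=\iint b(z',l,m)\,c(m\mid z',l,u)\dd l\dd m$. By \eqref{eq:basic} and \eqref{eq:ytilde},
\begin{align*}
\E(B_b\mid A=a)&=\E\{\beta_0(U)\}+\E\big[q(1\mid a,U)\{\beta_1(U)-\beta_0(U)\}\big],\\
\E\{\tilde Y_{zz^\star}-\one(Z=z)B_b\mid A=a\}&=\E\big[q(z\mid a,U)\{t_{zz^\star}(U)-\beta_z(U)\}\big].
\end{align*}
So the function in Assumption~\ref{as:ob} solves \eqref{eq:b}. Conversely, let $b$ solve \eqref{eq:b}. The first line and Assumption~\ref{as:comp} give $\beta_1(U)=\beta_0(U)$. Assumption~\ref{as:comp} is unchanged if $q(1\mid a,U)$ is replaced by $q(0\mid a,U)$, so the second line gives $\beta_z(U)=t_{zz^\star}(U)$. Hence $\E(B_b)=\E\{t_{zz^\star}(U)\}=\theta(z,z^\star)$. \qed

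\subsection{Proof of Theorem~\ref{th:binary}}

Take two SCMs that satisfy the assumptions and give the same law of $O$. They also give the same $\P^*$-law of $O$.

\emph{Step 1: one stratum.} This step is a moment version of the diagonalization argument of \citet{hu2008}. Fix $(z,m)$ such that Assumption~\ref{as:views} holds in both SCMs and their conditional laws of $(X_1,X_2,X_3)$ agree. This excludes only a null set. Expectations in this step are under $\P^*(\cdot\mid Z=z,M=m)$.

Let $S_1,S_2,\dots$ list a countable algebra that generates the measurable sets for $X_1$. In each SCM define
\[
\lambda(u)=\big(\P(X_1\in S_i\mid U=u)\big)_{i\ge1}\in[0,1]^{\mathbb N}.
\]
Let $\Omega$ be the set supplied by the first SCM. Take $v\in\Omega$, and let $v'$ correspond to $v$ and $S_i$ in that SCM. Put $R=v'(X_2)-\one(X_1\in S_i)\,v(X_2)$. By Lemma~\ref{le:three}, in either SCM,
\[
\E(R\mid U,X_3)=\E\{v'(X_2)\mid U\}-\lambda_i(U)\,\E\{v(X_2)\mid U\}.
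\]
The right side is an integrable function of $U$, and it vanishes in the first SCM. Therefore $\E(R\mid X_3)=0$. This is a property of the observed law, so it holds in the second SCM too. By Assumption~\ref{as:views}(iii), the right side also vanishes there.

The same $v'$ thus serves in both SCMs. Since $v'\in\Omega$, we can iterate. For every monomial $Q$ in finitely many coordinates of $\lambda$, there is $v_Q\in\Omega$ with $\E\{v_Q(X_2)\mid U\}=Q\{\lambda(U)\}\,\E\{v(X_2)\mid U\}$ in both SCMs. For bounded $\varphi_1$ and $\varphi_3$, Lemma~\ref{le:three} then gives
\[
\E\big[Q\{\lambda(U)\}\,\varphi_1(X_1)\,v(X_2)\,\varphi_3(X_3)\big]=\E\{\varphi_1(X_1)\,v_Q(X_2)\,\varphi_3(X_3)\}.
\]
So the left side agrees between the SCMs for all $v\in\Omega$. Its other factors are bounded, so by density it agrees for all integrable $v$. Polynomials are dense in $C([0,1]^{\mathbb N})$ by the Stone--Weierstrass theorem. Hence the two laws of $(\lambda(U),A,L,Y)$ agree.

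\emph{Step 2: linking mediator values.} By Assumption~\ref{as:views}(i), $\lambda$ is a one-to-one Borel map, so $\lambda(U)$ and $U$ generate the same $\sigma$-field. By Lemma~\ref{le:three}, $\xi_z(\cdot,U)$ is therefore the conditional density of $A$ given $\lambda(U)$ in the stratum. By Step 1, it is the same function of $\lambda(U)$ in both SCMs.

Let $\Xi=\xi_Z(\cdot,U)$, a random element of $L^1(g)$. We have shown that the conditional laws of $(\Xi,A,L,Y)$ given $(Z,M)$ agree almost everywhere. The $\P^*$-law of $(Z,M)$ is observed. So the $\P^*$-laws of $(\Xi,O)$ agree.

\emph{Step 3: linking exposure groups.} Under Assumption~\ref{as:link}(i), put
\[
V=(2Z-1)\,\frac{\Xi-1}{\|\Xi-1\|_{L^1(g)}}
=\frac{q(1\mid\cdot,U)-\bar q(1\mid U)}{\|q(1\mid\cdot,U)-\bar q(1\mid U)\|_{L^1(g)}}.
\]
The equality holds because $\xi_z(a,u)-1=(2z-1)\{q(1\mid a,u)-\bar q(1\mid u)\}/\bar q(z\mid u)$. The first expression is a known function of $(\Xi,Z)$. The second is a one-to-one function of $U$.

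Under Assumption~\ref{as:link}(ii), put $\delta(u)=q(1\mid1,u)-q(1\mid0,u)$ and
\[
K_z(x)=(2z-1)\,\E^*\Big[\frac{2A-1}{g(A)}\,\one\{Z=z,\ \Xi(1)\ge x\}\Big]=\E\big[\delta(U)\,\one\{\xi_z(1,U)\ge x\}\big].
\]
By Step 2, $K_z$ is the same function in both SCMs. Since $\xi_z(1,\cdot)$ is strictly decreasing, for both values of $z$ we have
\[
K_z\{\xi_z(1,u)\}=K(u),\qquad\text{where } K(u)=\E\{\delta(U)\one(U\le u)\}.
\]
Put $V=K_Z\{\Xi(1)\}=K(U)$. Because $\delta>0$, $K$ is the distribution function of a finite measure equivalent to the law of $U$. Its generalized inverse therefore recovers $U$ from $V$ almost surely.

\emph{Step 4: the effects.} In both cases the $\P^*$-laws of $(V,O)$ agree, and undoing the weight $r(L)/p$ shows that the $\P$-laws agree. Since $\bar q$, $r$ and $c$ are positive, the $\P^*$-law of $(V,Z,L,M)$ is equivalent to the product of the law of $V$, counting measure, $\mathrm{d}l$ and $\mathrm{d}m$. So $c$ and $\mu$, written as functions of $V$ in place of $U$, agree almost everywhere for that product. Formula \eqref{eq:med} gives the same $\theta(z,z^\star)$ in both SCMs. \qed

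\subsection{Proof of Theorem~\ref{th:finite}}

Define the vectors
\[
x_{z,u}=\{\P(U=u)\,q(z\mid a,u)\}_a\in\R^I,\qquad c_{z,m,u}=\{c(m\mid z,l,u)\}_l\in\R^J,
\]
and write $\one$ for a vector of ones. Then
\begin{equation}\label{eq:sums}
x_{0,u}+x_{1,u}=\P(U=u)\,\one,\qquad \sum_mc_{z,m,u}=\one .
\end{equation}
Given $g$ and $p$, knowing the law of $O$ is equivalent to knowing the $I\times J$ matrices
\begin{equation}\label{eq:tensor}
T_{z,m,y}=\{\P(z\mid a)\,\P(m,y\mid a,z,l)\}_{a,l}=\sum_{u=1}^kF(y\mid z,m,u)\ x_{z,u}\otimes c_{z,m,u}.
\end{equation}
Say that vectors in $\R^I$ are in \emph{general position} if any $I$ or fewer of them are linearly independent. At almost every parameter, $x_{z,1},\dots,x_{z,k}$ are in general position for each $z$. Say that tensors are \emph{independent modulo $x$} if their images in $(\R^I/\R x)\otimes\R^J$ are linearly independent.

We use the following theorem of \citet{edmonds1965}. A finite family of vectors can be partitioned into at most $J$ linearly independent subfamilies if and only if every subfamily has size at most $J$ times its rank.

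\begin{lemma}\label{le:matroid}
Let $x_1,\dots,x_k\in\R^I$ be in general position, with $k\le(I-1)J$ and $J\ge2$. Let $x\ne0$ and $\mathcal K=\{u:x_u\notin\R x\}$. For $(c_1,\dots,c_k)$ outside a proper algebraic subset of $\R^{Jk}$, the tensors $x_u\otimes c_u$, $u\in\mathcal K$, are independent modulo $x$.
\end{lemma}

\begin{proof}
Dependence is the vanishing of a set of minors, so one independent choice suffices. Take a nonempty subset of $\mathcal K$, and let $s\ge1$ be the rank of its vectors in $\R^I/\R x$. If $s=I-1$, the subset has at most $k\le Js$ elements. If $s<I-1$, its vectors lie in a subspace of $\R^I$ of dimension $s+1<I$. By general position it then has at most $s+1\le Js$ elements. By Edmonds's theorem, $\mathcal K$ splits into at most $J$ groups, each independent in $\R^I/\R x$. Let $c_u$ be the $j$th coordinate vector for $u$ in the $j$th group.
\end{proof}

\emph{Part (a), Step 1: generic conditions.} We claim that almost every parameter has all $x_{z,u}$ and $c_{z,m,u}$ nonzero and satisfies the following.
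\begin{enumerate}[label=(C\arabic*)]
\item For each $(z,m)$, the $k$ vectors $F(\cdot\mid z,m,u)$ are linearly independent.
\item For each $(z,m,v)$, the tensors $x_{z,u}\otimes c_{z,m,u}$, $u\ne v$, are independent modulo $x_{z,v}$.
\item For each $z$ and each $x\ne0$ proportional to no $x_{z,u}$, there is an $m$ for which all $k$ tensors $x_{z,u}\otimes c_{z,m,u}$ are independent modulo $x$.
\item If $u\ne v$, then $x_{1,u}-x_{1,v}\notin\R\one$.
\end{enumerate}
Conditions (C1) and (C4) fail only on proper algebraic subsets. Since $d\ge2$, each block $c_{z,m}=(c_{z,m,u})_u$ is a set of free coordinates, so Lemma~\ref{le:matroid} gives (C2).

If $k\le J$, the vectors $c_{z,m,1},\dots,c_{z,m,k}$ are independent at almost every parameter, and this implies (C3). For the same reason, (E1)--(E3) imply (C1)--(C4).

If $d>I$, the blocks $c_{z,1},\dots,c_{z,I}$ are jointly free coordinates. Fix the $x_{z,u}$ in general position. Consider the tuples $([x],c_{z,1},\dots,c_{z,I})$ in which $[x]$ is a point of the projective space $\R\mathbb P^{I-1}$ different from every $[x_{z,u}]$, and the $k$ tensors are dependent modulo $x$ for each $m\le I$. These tuples form a semialgebraic set. By Lemma~\ref{le:matroid}, its fiber over each $[x]$ has dimension at most $I(Jk-1)$. So the set has dimension at most
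\[
(I-1)+I(Jk-1)=IJk-1 .
\]
Its projection to $\R^{IJk}$ is therefore null, which proves (C3).

\emph{Step 2: one exposure group.} Take a competing parameter, marked by primes, with the same matrices \eqref{eq:tensor}. Add classes of probability zero if it has fewer than $k$. Fix $z$ and omit it from the notation.

By (C2), the tensors $x_u\otimes c_{m,u}$ span a space $\mathcal S_m$ of dimension $k$. By (C1), $\mathcal S_m$ is the span of the observed matrices $T_{m,y}$. The span of the $k$ competing tensors contains these matrices. So the competing tensors are a basis of $\mathcal S_m$, and in particular are nonzero. Write
\[
x'_u\otimes c'_{m,u}=\sum_v\gamma_{m,u,v}\ x_v\otimes c_{m,v}.
\]
Modulo $x'_u$, this is a nontrivial linear relation for every $m$. By (C3), $x'_u$ is proportional to some $x_{\sigma(u)}$. By (C2), $\gamma_{m,u,v}=0$ for $v\ne\sigma(u)$. Since the competing tensors are independent, $\sigma$ is a permutation.

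Comparing coefficients in \eqref{eq:tensor} gives $F(y\mid m,\sigma(u))=\gamma_{m,u,\sigma(u)}F'(y\mid m,u)$. Summing over $y$ shows that $\gamma_{m,u,\sigma(u)}=1$. So the outcome laws agree, and $x'_u\otimes c'_{m,u}=x_{\sigma(u)}\otimes c_{m,\sigma(u)}$. Summing over $m$ and using \eqref{eq:sums} gives $x'_u=x_{\sigma(u)}$, and hence $c'_{m,u}=c_{m,\sigma(u)}$.

\emph{Step 3: linking exposure groups.} Step 2 gives a permutation $\sigma_z$ for each $z$. Apply \eqref{eq:sums} to both parameters:
\[
x_{1,\sigma_1(u)}-x_{1,\sigma_0(u)}=(x'_{1,u}+x'_{0,u})-(x_{1,\sigma_0(u)}+x_{0,\sigma_0(u)})\in\R\one .
\]
By (C4), $\sigma_0=\sigma_1$. The law of $U$ and $q$ are recovered from the $x_{z,u}$ through \eqref{eq:sums}. This proves part (a).

\medskip
\emph{Part (b).} Put $k_0=(I-1)J+2$, so that $k_0\le IJ$. We alter only $c$ and $F$, only at $z=0$, and only in the first $k_0$ classes. Omit $z=0$ from the notation and let $u\le k_0$.

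Fix the $x_u$ in general position. They can be split into $J$ groups of size at most $I$. As in Lemma~\ref{le:matroid}, for almost every $c$ the tensors $x_u\otimes c_{m,u}$ are then linearly independent for each $m$. Call such a $c$ regular, and let $\mathcal S_m$ be the span of these $k_0$ tensors.

\emph{Step 1: a space of perturbations.} For regular $c$, let $\Delta(c)$ be the space of arrays $\delta=(\delta_{m,u})$ of vectors in $\R^J$ such that, for all $m$ and $u$,
\begin{equation}\label{eq:delta}
x_u\otimes\delta_{m,u}\in\mathcal S_m,\qquad \sum_vx_v\otimes\delta_{m,v}=0,\qquad \sum_{m'}\delta_{m',u}=0 .
\end{equation}
The first condition leaves each $\delta_{m,u}$ a space of dimension at least $J+k_0-IJ=2$. The second is an equation in $\mathcal S_m$, so it imposes at most $k_0$ constraints for each $m$. The third imposes at most $J$ constraints for each $u$. Hence
\[
\dim\Delta(c)\ge2k_0d-k_0d-k_0J=k_0(d-J)>0 .
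\]

\emph{Step 2: the perturbations preserve the observed law.} Take a positive parameter with regular $c$, and take $\delta\in\Delta(c)$. Put $c'=c+\epsilon\delta$. For small $\epsilon$ this is a valid mediator mechanism, and the tensors $x_u\otimes c'_{m,u}$ are a basis of $\mathcal S_m$. Write
\[
x_u\otimes c_{m,u}=\sum_v\gamma_{m,u,v}\ x_v\otimes c'_{m,v},\qquad F'(y\mid m,v)=\sum_u\gamma_{m,u,v}\,F(y\mid m,u),
\]
where the first equation defines $\gamma$ and the second defines $F'$. Then \eqref{eq:tensor} is unchanged. By the second condition in \eqref{eq:delta}, the two bases have the same sum. So $\sum_u\gamma_{m,u,v}=1$, and $F'$ sums to one over $y$. Also $F'\to F$ as $\epsilon\to0$, so $F'$ is positive for small $\epsilon$.

\emph{Step 3: some perturbation changes $\bar c$.} Work in the affine space of arrays with $\sum_mc_{m,u}=\one$, ignoring signs. For $\pi\in\R^J$ with $\pi^\top\one=1$, let $N_\pi$ be the set of regular $c$ such that $\pi^\top\delta_{m,u}=0$ for all $\delta\in\Delta(c)$ and all $(m,u)$. We show that $N_{\pi_0}$ is null.

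Since $\Delta(c)\ne\{0\}$, each $c$ lies in $N_\pi$ only for a null set of $\pi$. By Fubini's theorem, $N_\pi$ is null for some $\pi$. The matrix $C=\mathrm{Id}+\one(\pi_0-\pi)^\top$ is invertible and satisfies $C\one=\one$ and $\pi^\top C=\pi_0^\top$. Applying $C$ to every $c_{m,u}$ preserves regularity, and $\Delta(Cc)=C\Delta(c)$. So $N_{\pi_0}=C^{-1}N_\pi$ is null.

\emph{Step 4: the effects change.} For regular $c\notin N_{\pi_0}$, choose $\delta\in\Delta(c)$ with some $\pi_0^\top\delta_{m,u}\ne0$, and choose $\epsilon\ne0$ as in Step 2. Neither choice involves the outcome law at $z=1$. By \eqref{eq:med}, $\theta(1,0)$ changes by
\[
\epsilon\sum_{m,u}\P(U=u)\,\mu(1,m,u)\,\pi_0^\top\delta_{m,u},
\]
a nonzero linear function of $\mu(1,\cdot,\cdot)$. The value $\theta(1,1)$ does not change, and the change in $\theta(0,0)$ does not involve $\mu(1,\cdot,\cdot)$. So both effects change for almost every outcome law at $z=1$. All the sets involved are semialgebraic, hence measurable, and Fubini's theorem completes the proof. \qed

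\subsection{Proof of Theorem~\ref{th:need}}

Both parts use one fact. If two random variables have their deviations from the mean multiplied by $s$ and $1/s$ respectively, the mean of their product does not change.

\emph{Part (a).} Let $\langle\cdot\rangle$ denote averaging over $u$ with weights $\P(U=u\mid Z=0)$. By hypothesis, the $(a,l)$ entry of $T_{0,m,y}$ is
\[
\P(Z=0\mid A=a)\ \big\langle c(m\mid0,l,\cdot)\,F(y\mid0,m,\cdot)\big\rangle .
\]
At $z=0$, replace $c$ by $\langle c\rangle+s(c-\langle c\rangle)$ and $F$ by $\langle F\rangle+(F-\langle F\rangle)/s$. For $s$ near $1$ these are valid conditional distributions, and the observed law is unchanged. By \eqref{eq:med}, $\theta(1,0)$ changes by $(s-1)\Gamma$ while $\theta(1,1)$ stays fixed. If $Z=A$, then $U$ is independent of $Z$, so
\[
\Gamma=\theta(1,0)-\sum_m\E\{\mu(1,m,U)\}\,\P(M_0=m)=\theta(1,0)-\E(Y_{1,G_0}).
\]

\emph{Part (b).} Now let $\langle\cdot\rangle$ average over the marginal law of $U$, and put $\chi(m,y\mid z,u)=c(m\mid z,u)F(y\mid z,m,u)$. The entries of \eqref{eq:tensor} are $\langle q\chi\rangle$. Replace $q$ by $\langle q\rangle+(q-\langle q\rangle)/s$ and $\chi$ by $\chi_s=\langle\chi\rangle+s(\chi-\langle\chi\rangle)$. For $s$ near $1$, factoring $\chi_s$ into a mediator law and an outcome law gives an SCM with the same observed law. The values $\theta(0,0)$ and $\theta(1,1)$ depend only on $\langle\chi\rangle$, so they do not change.

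Let $\theta_s$ be the value of $\theta(1,0)$ computed from $\chi_s$ by \eqref{eq:med}. It is a rational function of $s$, with no pole in $[0,1]$ because $\chi_s$ is positive there. At $s=1$ it equals $\theta(1,0)$. At $s=0$ it equals $\sum_m\E(Y_{1,M_1}\mid M_1=m)\P(M_0=m)$. If these differ, then $\theta_s$ is not constant on any interval around $1$, so neither effect is identified. \qed

\section{Estimation proofs}

\subsection{Proof of Lemma~\ref{le:robust}}

Put $R=ZHY+(1-Z)B$. Since $\hat H-H$ vanishes when $Z=0$,
\begin{equation}\label{eq:split}
D(O;\hat\eta)=\hat\rho R-H\hat h+\hat\rho\{(\hat H-H)Y+(1-Z)(\hat B-B)\}-(\hat H-H)\hat h .
\end{equation}
By \eqref{eq:b}, $\E(R\mid A,W)=\E(B\mid A,W)=\E(B\mid W)$. As $\hat\rho$ is normalized, $\E(\hat\rho R)=\E(B)=\theta$. By \eqref{eq:key} and the normalization of $\hat h$,
\[
\E(H\hat h)=\E\int\hat h(A,m,W)\,\P(M_0\in\mathrm{d}m\mid W)=0 .
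\]
Finally, apply the first equation of \eqref{eq:dual} with $v=\hat b(0,\cdot)-b(0,\cdot)$ and the second with $v=\hat\omega-\omega$. Their sum is
\[
\E\big[\rho\{(\hat H-H)Y+(1-Z)(\hat B-B)\}-(\hat H-H)h\big]=0 .
\]
Subtracting this from the expectation of \eqref{eq:split} gives the result. \qed

\subsection{Proof of Theorem~\ref{th:clt}}

Let $\P_n$ be the empirical law of one fold, and let $\hat\eta$ be fitted outside it. Then
\[
\P_nD(\hat\eta)-\theta=(\P_n-\P)D(\eta)+(\P_n-\P)\{D(\hat\eta)-D(\eta)\}+\{\P D(\hat\eta)-\theta\}.
\]
The last term is $o_{\P}(n^{-1/2})$ by Lemma~\ref{le:robust} and the Cauchy--Schwarz inequality.

We next show that $\|D(\hat\eta)-D(\eta)\|=o_{\P}(1)$. The last two terms of \eqref{eq:split} tend to zero in norm, because $\hat\rho$, $\hat h$ and $Y$ are bounded. For any $x>0$,
\[
\|(\hat\rho-\rho)R\|\le x\,\|\hat\rho-\rho\|+\sup|\hat\rho-\rho|\ \|R\,\one(|R|>x)\| .
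\]
Letting $n\to\infty$ and then $x\to\infty$ shows that the left side is $o_{\P}(1)$. The same argument applies to $H(\hat h-h)$.

Chebyshev's inequality, applied conditionally on the training data, now shows that the middle term is $o_{\P}(n^{-1/2})$. Averaging over folds gives the stated expansion. Since $D(\eta)$ is square integrable with mean $\theta$, the central limit theorem completes the proof. \qed

\end{document}
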